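\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Massive Dual Spin 2 to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We complete the coupling of the massive dual spin 2 field to the curl of its own energy-momentum tensor. We first show that the known lowest order coupling cannot be continued to second order, because its source cannot be kept symmetric and conserved. We then construct a different Lagrangian for the same irreducible field, in any dimension $N\geq 3$, which is exact in the coupling and contains only first derivatives. After an explicit field redefinition its solutions obey the Curtright-Freund equation exactly, with an improved Hilbert tensor as source. Finally, we show that the theory is dual to a ghost-free member of the Ogievetsky-Polubarinov family, so that it has five degrees of freedom in four dimensions.
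\end{abstract}

\section{Introduction}

A massive spin 2 particle in 4D can be described by a tensor $T_{[\lambda\mu]\nu}$ that is antisymmetric in its first two indices and has vanishing cyclic sum \cite{C1980}. In 1980 Curtright and Freund \cite{CF1980} proposed the interacting field equation
\begin{equation}
\left(\square+m^{2}\right)T_{[\lambda\mu]\nu}=\kappa\left(2\varepsilon_{\lambda\mu\alpha\beta}\partial^{\alpha}\Theta^{\beta}_{\ \nu}+\varepsilon_{\nu\mu\alpha\beta}\partial^{\alpha}\Theta^{\beta}_{\ \lambda}-\varepsilon_{\nu\lambda\alpha\beta}\partial^{\alpha}\Theta^{\beta}_{\ \mu}\right) ,  \label{FE}
\end{equation}
in which $\Theta_{\mu\nu}$ is symmetric and conserved, and the trace and divergences of $T$ are set to zero. They gave no Lagrangian for the case where $\Theta$ is the energy-momentum tensor of $T$ itself.

Curtright and Alshal found such a Lagrangian to first order in $\kappa$, in 4D \cite{CA} and then in $N$ dimensions \cite{AC}. They expected it to extend to all orders, as happens for the dual scalar \cite{C2019}. From the form of the field equation they also identified the theory as the dual of the Ogievetsky-Polubarinov model \cite{OP} (see also \cite{DAC}).

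Here we settle the higher order problem. The coupling of \cite{CA} has \emph{no} extension to second order (Theorem 1). There is nevertheless an exact Lagrangian for $T$, with a different cubic vertex, and it is equivalent to a ghost-free massive gravity (Theorem 2). It leads to (\ref{FE}) to all orders, with the theory's own energy-momentum tensor as source (Theorem 3).

Several ingredients are known. Free dual actions are obtained by eliminating the vielbein from a first-order action \cite{Z1,GKMU,BCC}. This elimination was applied to Einstein gravity with a cosmological constant in \cite{Z2,BBB}, and to nonlinear bigravity by Aoki \cite{Aoki}. The nonlinear theories obtained in this way contain a full Lorentz connection, with 24 components in 4D, whereas $T$ has 20. Deffayet, Mourad and Zahariade \cite{DMZ} showed that in one of the de Rham-Gabadadze-Tolley (dRGT) models \cite{dRGT} the field equations make a trace of the connection vanish. The new step in our construction is to prove that this trace can be removed \emph{inside the action} without losing any field equation. What remains is precisely $T$.

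\section*{Properties of the dual field}

We use the signature $(+,-,\dots,-)$. It is convenient to Hodge dualize the antisymmetric indices of $T$. In 4D we set
\begin{equation}
\omega_{\mu}{}^{ab}=-3m^{2}\kappa\,\varepsilon^{ab\beta\gamma}\,T_{[\beta\gamma]\mu}\ ,\qquad \ell^{2}=18m^{2}\kappa^{2}\ .  \label{Dict}
\end{equation}
The constant $\ell^{2}$ will turn out to be $8\pi G$. The cyclic identity for $T$ says that $\omega$ is \emph{traceless}, $\omega_{a}{}^{ab}=0$. Likewise, in $N$ dimensions a traceless $\omega$ is the Hodge dual of the irreducible field $T_{[\lambda_{1}\cdots\lambda_{N-2}]\mu}$ of \cite{AC}, and we again scale $\omega\propto\kappa T$ and $\ell\propto\kappa$.

Let $k_{a\mu}=\partial^{\rho}\omega_{a\rho\mu}$. In 4D this is $-m^{2}\kappa K_{a\mu}$, where $K_{\mu}^{\ \nu}=3\varepsilon^{\alpha\beta\gamma\nu}\partial_{\alpha}T_{[\beta\gamma]\mu}$ is the field strength of \cite{CA}. With $T_{\lambda}=\eta^{\mu\nu}T_{[\lambda\mu]\nu}$, the free Lagrangian is
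\begin{align}
\mathcal{L}_{0}&=\frac{1}{\ell^{2}}\left(\frac{1}{2m^{2}}\,k_{a\mu}k^{\mu a}+\frac12\,\omega_{bac}\,\omega^{acb}\right) \label{L0}\\
&=\frac{1}{36}K_{\mu\nu}K^{\nu\mu}+\frac12 m^{2}\left(T_{[\lambda\mu]\nu}T^{[\lambda\mu]\nu}-2T_{\lambda}T^{\lambda}\right)\quad\text{in 4D.}\notag
\end{align}

For a symmetric tensor $u$ define
\begin{gather}
\bar u_{\mu\nu}=u_{\mu\nu}-\eta_{\mu\nu}\tr u\ ,\qquad (du)_{a\mu\nu}=\partial_{\mu}u_{\nu a}-\partial_{\nu}u_{\mu a}\ ,\qquad Cu=d\Big(u-\frac{\eta\tr u}{N-1}\Big) ,\notag\\
\mathcal{G}(u)_{\mu\nu}=-\square u_{\mu\nu}+\partial_{\mu}\partial^{\alpha}u_{\alpha\nu}+\partial_{\nu}\partial^{\alpha}\bar u_{\alpha\mu}-\eta_{\mu\nu}\partial^{\alpha}\partial^{\beta}\bar u_{\alpha\beta}\ .  \label{G}
\end{gather}
Note that $C\bar u=du$. The tensor $\mathcal{G}(u)$ is the linearized Einstein tensor of the metric $\eta+2u$, so it is symmetric and identically conserved.

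The RHS of (\ref{FE}) is $3\kappa$ times the irreducible part of $\varepsilon_{\lambda\mu\alpha\beta}\partial^{\alpha}\Theta^{\beta}_{\ \nu}$. For conserved $\Theta$ its Hodge dual is therefore $-3\kappa\,C\Theta$. So (\ref{FE}) and the trace and divergence conditions on $T$ become
\begin{equation}
\left(\square+m^{2}\right)\omega=\ell^{2}\,C\Theta\ ,\qquad\omega_{[a\mu\nu]}=0\ ,\qquad\partial_{[\rho}\omega_{|a|\mu\nu]}=0\ ,\qquad\partial^{a}\omega_{a\mu\nu}=0\ .  \label{CF}
\end{equation}
We call (\ref{CF}) the \emph{Curtright-Freund system}, for any $N$. For $\Theta=0$ it is equivalent to the field equations of $\mathcal{L}_{0}$ \cite{C1980,AC}. For any symmetric conserved $\Theta$ it is equivalent to the sourced Fierz-Pauli equation
\begin{equation}
\mathcal{G}(u)-m^{2}\bar u=\ell^{2}\,\Theta\ ,  \label{FP}
\end{equation}
through the relations
\begin{equation}
\omega=-du\ ,\qquad m^{2}\bar u=k-\ell^{2}\Theta\ .  \label{Maps}
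\end{equation}
This is essentially the field redefinition of \cite{CA,AC}. We prove it as Lemma 1 in the Appendix.

We shall use one standard fact. A square system of linear equations with constant coefficients, whose determinant is not identically zero, has a smooth solution on $\mathbb{R}^{N}$ for every smooth source. This is the Malgrange-Ehrenpreis theorem \cite{Hor} applied to the determinant. It covers both (\ref{FP}) and the Euler-Lagrange operator of $\mathcal{L}_{0}$, since these have plane wave solutions only for $p^{2}=m^{2}$.

\section*{Energy-momentum tensors: an obstruction at second order}

In this section $N=4$, and \emph{local} means polynomial in the field and its derivatives, with constant coefficients. Put $B_{\mu\nu}=T_{[\mu\beta]\gamma}T_{\nu}{}^{\beta\gamma}$ and $y=B-\frac12\eta\tr B$. The source used in \cite{CA} is
\begin{equation}
\Theta_{0}=\theta+36\,\mathcal{G}(y)\ ,\qquad\theta=K^{2}-36m^{2}B-\eta\left(\tfrac12\tr K^{2}-9m^{2}\tr B\right) ,  \label{Theta0}
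\end{equation}
where $K^{2}$ is the matrix square and $-\mathcal{G}(y)$ is the improvement called $\tau$ there. This tensor is conserved for free fields. To continue to second order one needs a correction that keeps it conserved in the presence of the interaction.

\medskip
\noindent\textbf{[Theorem 1]} \emph{There is no local tensor $\Theta_{1}$, symmetric for free fields, such that $\partial^{\mu}(\Theta_{0}+\kappa\Theta_{1})_{\mu\nu}=O(\kappa^{2})$ whenever $T$ obeys (\ref{FE}) with source $\Theta_{0}$, and the trace and divergence conditions, up to $O(\kappa^{2})$.}

\medskip
Proof: Every free solution extends to a solution through $O(\kappa)$, by solving (\ref{FP}) and using Lemma 1. For such a solution write $u=-\kappa h'$ in (\ref{FP}) and (\ref{Maps}). Up to $O(\kappa^{2})$,
\begin{equation*}
\mathcal{G}(h')-m^{2}\bar h'=-18m^{2}\kappa\,\Theta_{0}\ ,\qquad\bar h'=K+18\kappa\,\Theta_{0}\ .
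\end{equation*}
Since $\bar y=B+\frac12\eta\tr B$, we have $\Theta_{0}=K^{2}+36\left(\mathcal{G}(y)-m^{2}\bar y\right)+\eta\,\sigma$ for a local quadratic scalar $\sigma$. Hence $h=h'+648m^{2}\kappa\,y$ obeys
\begin{equation}
\mathcal{G}(h)-m^{2}\bar h=\kappa J+O(\kappa^{2})\ ,\qquad J=-18m^{2}\left(h^{2}+\eta\,\sigma\right) .  \label{hEq}
\end{equation}

Let $F_{\alpha\beta\gamma}=\partial_{\alpha}h_{\beta\gamma}-\partial_{\beta}h_{\alpha\gamma}$. Up to local $O(\kappa)$ terms, $K=h$ and $12m^{2}T_{[\lambda\mu]\nu}=\varepsilon_{\lambda\mu\alpha\beta}F^{\alpha\beta}{}_{\nu}$. Substitution in (\ref{Theta0}) gives $m^{2}\theta=\Pi$ up to local symmetric $O(\kappa)$ terms, where
\begin{equation}
\Pi_{\mu\nu}=-F_{\mu\beta\gamma}F_{\nu}{}^{\beta\gamma}+\tfrac14\eta_{\mu\nu}F_{\alpha\beta\gamma}F^{\alpha\beta\gamma}+m^{2}\left(h^{2}-\tfrac12\eta\tr h^{2}\right)_{\mu\nu}\ .  \label{Pi}
\end{equation}
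Lemma 2 evaluates $\partial^{\mu}\Pi_{\mu\nu}$ using (\ref{hEq}), and $\mathcal{G}(y)$ is identically conserved. So if $\Theta_{1}$ existed, there would be a local symmetric tensor $s$ such that every free field satisfies
\begin{equation}
\partial^{\mu}\left(W_{\mu\nu}+s_{\mu\nu}\right)=0\ ,\qquad W_{\mu\nu}=-(\partial_{\nu}h_{\mu\beta})\,v^{\beta}+\partial^{\gamma}\left(h_{\nu\gamma}v_{\mu}\right) ,  \label{W}
\end{equation}
with $v_{\beta}=-\partial^{\alpha}J_{\alpha\beta}/m^{2}=18\left(h^{\alpha\gamma}\partial_{\alpha}h_{\gamma\beta}+\partial_{\beta}\sigma\right)$.

Now take three complex plane waves with zero total momentum,
\begin{equation}
h_{\mu\nu}=\sum_{j=1}^{3}c_{j}\,n_{j\mu}n_{j\nu}\,e^{ip_{j}\cdot x}\ ,\qquad p_{j}^{2}=m^{2}\ ,\qquad n_{j}^{2}=n_{j}\cdot p_{j}=0\ ,\qquad\sum_{j}p_{j}=0\ .  \label{Waves}
\end{equation}
By Lemma 3 the coefficient of $c_{1}c_{2}c_{3}$ in $W+s$ vanishes. Total derivatives do not contribute to this coefficient, and $s$ drops out on antisymmetrizing. What is left of $W_{\mu\nu}-W_{\nu\mu}$ is $F_{\mu\nu\beta}v^{\beta}$. The $\sigma$ term in it is also a total derivative, because $\partial^{\beta}F_{\mu\nu\beta}=0$. Thus the $c_{1}c_{2}c_{3}$ coefficient of $F_{\mu\nu}{}^{\beta}h^{\alpha\gamma}\partial_{\alpha}h_{\gamma\beta}$ must vanish. That coefficient is
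\begin{equation}
Z=-\sum_{(i,j,l)}(p_{i}\wedge n_{i})\,(n_{i}\cdot n_{l})\,(n_{j}\cdot n_{l})\,(n_{j}\cdot p_{l})\ ,
\end{equation}
summed over the permutations of $(1,2,3)$. Choose
\begin{gather*}
p_{1,2}=m\left(-\tfrac12,\pm\tfrac{i\sqrt3}{2},0,0\right) ,\qquad p_{3}=(m,0,0,0)\ ,\\
n_{1,2}=(0,0,1,\pm i)\ ,\qquad n_{3}=(0,1,i,0)\ .
\end{gather*}
Only $j=3$ contributes. Using $n_{1}\cdot n_{2}=-2$, $n_{3}\cdot n_{1,2}=-i$ and $n_{3}\cdot p_{1,2}=\mp i\sqrt3\,m/2$, we find
\begin{equation}
Z=\sqrt3\,m\left(p_{1}\wedge n_{1}-p_{2}\wedge n_{2}\right)\neq0\ .
\end{equation}
This contradiction proves the theorem. \hfill$\blacksquare$

\medskip
The proof uses only the field equation, so no choice of quartic terms in the Lagrangian can help. Nor can a conformal improvement $(\partial_{\mu}\partial_{\nu}-\eta_{\mu\nu}\square)(\cdots)$, which is identically conserved and drops out of (\ref{FE}).

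The result has a simple interpretation. The tensor (\ref{Pi}) is that of a set of Proca fields labelled by the second index of $h$. It treats this index as internal and omits the spin that the index carries. That spin is separately conserved for free fields, but the cubic vertex exchanges it with the remaining angular momentum.

\section*{Interaction Lagrangian to all orders}

Let $N\geq3$. To define the energy-momentum tensor later, we work on an arbitrary background coframe $f_{\mu}^{\ a}$, with inverse $f^{\mu}_{\ a}$, determinant $|f|$ and Levi-Civita connection $\mathring\omega$. The dual field satisfies $f^{\mu}_{\ a}\omega_{\mu}{}^{ab}=0$. Form
\begin{equation*}
\Omega=\mathring\omega+\omega\ ,\qquad R_{\mu\nu}{}^{ab}=\partial_{\mu}\Omega_{\nu}{}^{ab}+\Omega_{\mu}{}^{ac}\,\Omega_{\nu c}{}^{b}-(\mu\leftrightarrow\nu)\ .
\end{equation*}
Introduce an invertible auxiliary matrix $e_{\mu}^{\ a}$, and set
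\begin{equation}
\ell^{2}\mathcal{L}=-\tfrac12|e|\,e^{\mu}_{\ a}e^{\nu}_{\ b}R_{\mu\nu}{}^{ab}+m^{2}\left(|e|-|f|f^{\mu}_{\ a}e_{\mu}^{\ a}+(N-1)|f|\right)+\ell^{2}\mathcal{L}_{\rm mat}\ .  \label{Parent}
\end{equation}
The optional term $\mathcal{L}_{\rm mat}$ is a generally covariant Lagrangian for matter fields $\psi$, such as scalars or Yang-Mills fields. It depends on $e$ only through the undifferentiated metric $g_{\mu\nu}=e_{\mu}^{\ a}e_{\nu a}$, and it vanishes for $\psi=0$. In flat 4D spacetime without matter, (\ref{Parent}) is the polynomial
\begin{equation}
18m^{2}\kappa^{2}\mathcal{L}=-\tfrac18\,\delta^{\mu\nu\rho\sigma}_{abcd}\,R_{\mu\nu}{}^{ab}(\omega)\,e_{\rho}^{\ c}e_{\sigma}^{\ d}+m^{2}\left(\det e-\tr e+3\right) .  \label{Quartic}
\end{equation}

No derivative of $e$ occurs in (\ref{Parent}), so its equation is algebraic:
\begin{equation}
|e|\,G^{\mu}_{\ a}+m^{2}\left(|e|\,e^{\mu}_{\ a}-|f|f^{\mu}_{\ a}\right)=\ell^{2}(\Theta_{\rm mat})^{\mu}_{\ a}\ .  \label{eEq}
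\end{equation}
Here $G$ is the Einstein tensor obtained by contracting $R$ with $e$, and $\Theta_{\rm mat}=-\partial\mathcal{L}_{\rm mat}/\partial e$. For $R=0$ and $\psi=0$ a solution is $e=f$. The Jacobian of (\ref{eEq}) there is $\delta e\mapsto-m^{2}(\delta e-\mathbf{1}\tr\delta e)$ in the frame $f$, which is invertible. The implicit function theorem then gives a unique nearby solution $e_{\ast}$, analytic in $R/m^{2}$. \emph{The dual Lagrangian is}
\begin{equation}
\mathcal{L}_{\rm dual}(T,\psi)=\mathcal{L}\big|_{e=e_{\ast}}\ .  \label{Dual}
\end{equation}
Apart from matter, it depends only on the irreducible field $T$ and its first derivatives.

In flat spacetime without matter, $m^{2}(e_{\ast}-\mathbf{1})=k+O(\omega^{2})$. Inserting this in (\ref{Parent}) gives the first terms of a convergent expansion,
\begin{equation}
\mathcal{L}_{\rm dual}=\mathcal{L}_{0}-\frac{1}{\ell^{2}m^{2}}\,k_{\mu}^{\ a}\,\omega_{\rho}{}^{\mu c}\,\omega_{ac}{}^{\rho}-\frac{1}{\ell^{2}m^{4}}\left(\tfrac23\tr k^{3}+(\partial_{\mu}\omega_{\nu}{}^{ab})\,k_{a}^{\ \mu}k_{b}^{\ \nu}\right)+O(\kappa^{2})\ .  \label{Cubic}
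\end{equation}
So (\ref{Dual}) is a deformation of exactly the free theory (\ref{L0}).

One more nondegeneracy condition is needed. Define the $N\times N$ matrices
\begin{gather}
Q_{a}{}^{c}=\frac{|f|}{|e|}\,f^{\mu}_{\ a}e_{\mu}^{\ c}\ ,\notag\\
M_{d}{}^{b}=\Big(\mathbf{1}\tr Q^{2}-Q^{2}-\frac{(Q-\mathbf{1}\tr Q)^{2}}{N-2}\Big)_{d}^{\ b}+\frac{1}{m^{2}}\,Q_{a}{}^{c}\,e^{\mu}_{\ d}e^{\nu}_{\ c}R_{\mu\nu}{}^{ab}\ .  \label{M}
\end{gather}
We call a configuration \emph{regular} if both $M$ and the Jacobian of (\ref{eEq}) are invertible. In the flat vacuum $M=-\frac{N-1}{N-2}\,\mathbf{1}$, so all sufficiently weak fields are regular. What follows holds equally on any other regular branch of solutions $e_{\ast}$.

\medskip
\noindent\textbf{[Theorem 2]} \emph{The regular solutions of $\mathcal{L}_{\rm dual}$ correspond one-to-one to the regular solutions, on the same branch, of the Einstein-Cartan Lagrangian (\ref{Parent}) in which $e$ and \textbf{all} components of $\Omega$ are varied independently. On these solutions $\Omega$ is the Levi-Civita connection of $e$, and $f^{\mu}_{\ a}e_{\mu b}$ is symmetric.}

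\medskip
Proof: Since $e_{\ast}$ solves (\ref{eEq}), varying (\ref{Dual}) is the same as varying $e$, $\psi$ and the traceless $\omega$ in (\ref{Parent}). Put $\phi^{\mu}_{\ a}=|f|f^{\mu}_{\ a}$, and let $D$ be the covariant derivative built from $\Omega$. Because $\mathring\omega$ is torsion free,
\begin{equation}
D_{\mu}\phi^{\mu}_{\ a}=\omega_{\mu a}{}^{b}\,\phi^{\mu}_{\ b}\ .  \label{Dphi}
\end{equation}
So $\omega$ is traceless exactly when $D_{\mu}\phi^{\mu}_{\ a}=0$.

Let $I$ be the integral of those terms in (\ref{Parent}) that do not contain $f$ explicitly. Write $E^{\mu}_{\ a}=\delta I/\delta e_{\mu}^{\ a}$ and $\Sigma^{\mu}_{\ ab}=\delta I/\delta\Omega_{\mu}{}^{ab}$, and denote the torsion by $t_{\mu\nu}{}^{a}=D_{\mu}e_{\nu}^{\ a}-D_{\nu}e_{\mu}^{\ a}$. The functional $I$ is invariant under diffeomorphisms and local Lorentz transformations. These combine to give
\begin{equation*}
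\delta e_{\mu}^{\ a}=D_{\mu}(\xi^{\nu}e_{\nu}^{\ a})+\xi^{\nu}t_{\nu\mu}{}^{a}\ ,\qquad\delta\Omega_{\mu}{}^{ab}=\xi^{\nu}R_{\nu\mu}{}^{ab}\ .
\end{equation*}
When the matter equations hold, the resulting Noether identity is
\begin{equation}
e_{\nu}^{\ a}D_{\mu}E^{\mu}_{\ a}=E^{\mu}_{\ a}\,t_{\nu\mu}{}^{a}+\Sigma^{\mu}_{\ ab}R_{\nu\mu}{}^{ab}\ .  \label{Noether}
\end{equation}
In both variational problems, (\ref{eEq}) reads $E=m^{2}\phi$.

Suppose first that all of $\Omega$ is varied. Then $\Sigma=0$, and Lemma 4 gives $t=0$. By (\ref{Noether}) and (\ref{Dphi}), $\omega$ is traceless. So we have a solution of the restricted problem.

Conversely, suppose that only a traceless $\omega$ is varied. Then $\Sigma$ is only required to be a pure trace,
\begin{equation}
2\Sigma^{\mu}_{\ ab}=\phi^{\mu}_{\ a}\lambda_{b}-\phi^{\mu}_{\ b}\lambda_{a}\ ,  \label{lambda}
\end{equation}
for some vector $\lambda$. The LHS of (\ref{Noether}) now vanishes by (\ref{Dphi}), leaving
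\begin{equation}
m^{2}\phi^{\mu}_{\ a}\,t_{\nu\mu}{}^{a}+\phi^{\mu}_{\ a}\lambda_{b}R_{\nu\mu}{}^{ab}=0\ .  \label{Key}
\end{equation}
By Lemma 4 the torsion is linear in $\lambda$, and (\ref{Key}) is the equation $M\lambda=0$. No derivative of $\lambda$ appears in it. Regularity gives $\lambda=0$, hence $\Sigma=0$ and $t=0$. All the unrestricted equations therefore hold.

Finally, when $\Sigma=0$ the local Lorentz invariance of $I$ makes $E^{\mu}_{\ a}e_{\mu b}$ symmetric. Since $E=m^{2}\phi$, this is the last assertion. \hfill$\blacksquare$

\section*{Other forms of the field equations}

Now let $f$ be the flat Cartesian coframe, and let $u$ be the symmetric part of $e_{\ast}-\mathbf{1}$. Evaluate the LHS of (\ref{eEq}) on the vielbein $\mathbf{1}+u$ and its Levi-Civita connection. The part linear in $u$ is $\mathcal{G}(u)-m^{2}\bar u$. Call the remainder $\mathcal{N}(u)$, and define $\Theta$ to be the symmetric part of
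\begin{equation}
\Theta_{\rm mat}-\ell^{-2}\mathcal{N}(u)\ .  \label{ThetaDef}
\end{equation}
Since $u=O(\kappa)$, the gravitational part of $\Theta$ starts at order $\kappa^{0}$, with terms quadratic in $T$. Also define a new field $\widehat T$, related to $\widehat\omega$ as $T$ is to $\omega$, by
\begin{gather}
\widehat\omega_{a\mu\nu}=\omega_{a\mu\nu}+X_{a\mu\nu}-\tfrac12\left(X_{a\mu\nu}+X_{\mu\nu a}+X_{\nu a\mu}\right) ,\label{Hat}\\
X_{a\mu\nu}=\omega_{\mu ab}u_{\nu}^{\ b}-\omega_{\nu ab}u_{\mu}^{\ b}\ .\notag
\end{gather}
The tensor $X$ is traceless, because $\omega$ is traceless and $u$ is symmetric. So $\widehat T=T+O(\kappa)$ has the same permutation symmetry as $T$, even off-shell.

\medskip
\noindent\textbf{[Theorem 3]} \emph{(a) On every regular solution of $\mathcal{L}_{\rm dual}$ the tensor $\Theta$ is conserved. It equals the Hilbert energy-momentum tensor of $\mathcal{L}_{\rm dual}$ plus the identically conserved improvement $\mathcal{G}(u)/\ell^{2}$.}

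\emph{(b) On every regular solution, $\widehat T$ obeys the Curtright-Freund system exactly, with this $\Theta$ as source.}

\emph{(c) In the absence of matter, rewriting $\mathcal{L}_{\rm dual}$ in terms of $\widehat T$ gives a formal series $\widehat{\mathcal{L}}=\mathcal{L}_{0}+\kappa\widehat{\mathcal{L}}_{1}+\cdots$ with local coefficients. Its Euler-Lagrange equations and the Curtright-Freund system have the same formal power series solutions.}

\medskip
Proof: By Theorem 2, $e_{\ast}=\mathbf{1}+u$ on-shell and the torsion vanishes. Then (\ref{eEq}) and (\ref{ThetaDef}) give the Fierz-Pauli equation (\ref{FP}). The vanishing of the torsion reads
\begin{equation*}
-(du)_{a\mu\nu}=\omega_{\mu a\nu}-\omega_{\nu a\mu}+X_{a\mu\nu}=\left(\omega-c(\omega)+X\right)_{a\mu\nu}\ ,
\end{equation*}
where $c$ denotes the sum over cyclic permutations of the three indices. Since $c(du)=0$ and $c\circ c=3c$, we obtain $c(\omega)=\frac12c(X)$. Therefore
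\begin{equation}
\widehat\omega=-du\ .  \label{HatCurl}
\end{equation}
The trace of (\ref{HatCurl}) is $\partial^{\mu}\bar u_{\mu\nu}=0$, so $\Theta$ is conserved by (\ref{FP}). Lemma 1 now gives (b).

The Hilbert tensor is $\Theta_{\rm H}=-\delta\big(\int\mathcal{L}_{\rm dual}\big)/\delta f$, taken at fixed $\psi$ and fixed frame components of $T$. The induced variations of $e$ and $\Omega$ do not contribute, since by Theorem 2 the action is stationary under \emph{all} such variations. Only the explicit $f$ in (\ref{Parent}) has to be varied, and this gives
\begin{equation*}
\ell^{2}\Theta_{\rm H}=-m^{2}\left(e-\mathbf{1}\tr e+(N-1)\mathbf{1}\right)=-m^{2}\bar u\ .
\end{equation*}
Comparison with (\ref{FP}) completes the proof of (a).

For (c), the relation $\widehat T=T+O(\kappa)$ can be inverted by iteration, with a local coefficient at each order. This defines $\widehat{\mathcal{L}}$ and expresses $\Theta$ through $\widehat T$. The Euler-Lagrange expressions of $\widehat{\mathcal{L}}$ and $\mathcal{L}_{\rm dual}$ are related by an invertible operator $1+O(\kappa)$. Regularity is automatic for formal series. So by (b) every formal solution of $\widehat{\mathcal{L}}$ obeys (\ref{CF}).

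Conversely, let $\widehat T$ be a formal solution of (\ref{CF}). Suppose that it agrees below order $\kappa^{n}$ with a formal solution $\widehat T'$ of $\widehat{\mathcal{L}}$. For $n=0$ we may take $\widehat T'=0$. Both series obey (\ref{CF}), so their difference at order $\kappa^{n}$ solves the free system, and hence the equations of $\mathcal{L}_{0}$. Add this difference to $\widehat T'$. The result solves the equations of $\widehat{\mathcal{L}}$ through order $\kappa^{n}$. Its higher orders can be corrected one at a time, because the free equations are solvable for any smooth source. By induction $\widehat T$ solves the equations of $\widehat{\mathcal{L}}$ to every order. \hfill$\blacksquare$

\medskip
In 4D, part (c) is the all-orders Lagrangian for (\ref{FE}) that was sought in \cite{CF1980,CA}. By Theorem 1 its source must differ from (\ref{Theta0}) already at lowest order.

\section*{Relation to the Ogievetsky-Polubarinov model}

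The identification made in \cite{CA} rests on the form of the linear operator in the field equation. By Lemma 1 that form is obtained for \emph{every} conserved source, so it does not select a nonlinear theory. Pitts has made a similar point about universal coupling \cite{Pitts}. Theorem 2 does select one.

Let $\gamma^{\mu}_{\ \nu}=e^{\mu}_{\ a}f_{\nu}^{\ a}$. The symmetry statement in Theorem 2 implies $(\gamma^{2})^{\mu}_{\ \nu}=g^{\mu\rho}f_{\rho}^{\ a}f_{\nu a}$. Dropping a term that depends only on $f$, the metric form of (\ref{Parent}) is
\begin{equation}
\mathcal{L}=\frac{\sqrt{|g|}}{\ell^{2}}\left(-\tfrac12R(g)-m^{2}\left(\det\gamma\,\tr\gamma^{-1}-1\right)\right)+\mathcal{L}_{\rm mat}\ .  \label{Metric}
\end{equation}
For $N=4$ this is the Ogievetsky-Polubarinov model with $n=-\frac12$ and $s=-1$, in the notation of \cite{MV}. Its linear subsidiary condition is the equation $\partial^{\mu}\bar u_{\mu\nu}=0$ found above.

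Moreover, $\det\gamma\,\tr\gamma^{-1}$ is the third elementary symmetric polynomial of $\gamma$ in 4D. So (\ref{Metric}) is also the $\beta_{3}$ model of dRGT \cite{dRGT,HinR}, one of the two models that the families share \cite{Pitts}. Hassan and Rosen proved that the dRGT models have the primary and secondary constraints that remove the Boulware-Deser mode \cite{HR}. By Theorem 2, \emph{the self-interacting $T$-field in 4D therefore has five degrees of freedom} in the regular domain.

The proof of Theorem 2 did not use any equation for $f$, and the proof of Theorem 3(a) shows that the two actions have the same $f$-variation on-shell. We may therefore add an Einstein-Hilbert term for $f$ and vary it as well. This couples the irreducible field $T$ to dynamical gravity, and the resulting theory is equivalent to the corresponding ghost-free bigravity \cite{HRbi}.

These equivalences are classical, and they are limited to regular configurations. The expansion (\ref{Cubic}) is only guaranteed to converge for curvatures small compared to $m^{2}$. For stronger fields one must follow a critical point of (\ref{Quartic}), for which we have no formula in radicals. We also make no claim that the series $\widehat{\mathcal{L}}$ converges. The exact statements are those about $\mathcal{L}_{\rm dual}$ and the map (\ref{Hat}).

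\section*{Appendix}

\noindent\textbf{[Lemma 1]} \emph{For symmetric conserved $\Theta$, the relations (\ref{Maps}) give a one-to-one correspondence between symmetric solutions $u$ of (\ref{FP}) and traceless solutions $\omega$ of (\ref{CF}).}

\medskip
Proof: Suppose that $u$ solves (\ref{FP}). The divergence of that equation gives $\partial^{\mu}\bar u_{\mu\nu}=0$. It follows that $\omega=-du$ is traceless and obeys the last three conditions in (\ref{CF}). It also follows that
\begin{equation}
\mathcal{G}(u)_{\mu\nu}=-\square u_{\mu\nu}+\partial_{\mu}\partial_{\nu}\tr u=k_{\mu\nu}\ ,  \tag{A1}\label{A1}
\end{equation}
which gives the second relation in (\ref{Maps}). As $k$ is traceless, $Ck=dk=\square\omega$. Applying $C$ to (\ref{FP}) then gives the first equation in (\ref{CF}).

Conversely, suppose that $\omega$ solves (\ref{CF}). Contracting $\omega_{[a\rho\mu]}=0$ with $\partial^{\rho}$ shows that $k$ is symmetric. It is identically traceless and conserved. Contracting $\partial_{[\rho}\omega_{|a|\mu\nu]}=0$ with $\partial^{\rho}$ gives $dk=\square\omega$. Define $u$ by the second relation in (\ref{Maps}). Then
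\begin{equation*}
m^{2}du=m^{2}C\bar u=\square\omega-\ell^{2}C\Theta=-m^{2}\omega\ .
\end{equation*}
Since $\bar u$ is conserved, (\ref{A1}) holds again, and (\ref{FP}) follows.

\medskip
\noindent\textbf{[Lemma 2]} \emph{If $h$ obeys (\ref{hEq}), then $\partial^{\mu}\Pi_{\mu\nu}=\kappa\,\partial^{\mu}(W_{\mu\nu}+s'_{\mu\nu})+O(\kappa^{2})$, with $W$ as in (\ref{W}) and $s'$ local and symmetric.}

\medskip
Proof: Put $\mathcal{E}_{\beta\gamma}=\partial^{\alpha}F_{\alpha\beta\gamma}+m^{2}h_{\beta\gamma}$. The Bianchi identity for $F$ gives, off-shell,
\begin{align}
\partial^{\mu}\Pi_{\mu\nu}&=-F_{\nu\beta\gamma}\mathcal{E}^{\beta\gamma}+h_{\nu\gamma}\partial_{\beta}\mathcal{E}^{\beta\gamma}\notag\\
&=-(\partial_{\nu}h_{\beta\gamma})\,\mathcal{E}^{\beta\gamma}+\partial_{\beta}\left(h_{\nu\gamma}\mathcal{E}^{\beta\gamma}\right) .  \tag{A2}\label{A2}
\end{align}
From here on we drop $O(\kappa^{2})$ terms. The divergence and trace of (\ref{hEq}) are
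\begin{equation*}
\partial^{\alpha}\bar h_{\alpha\beta}=\kappa v_{\beta}\ ,\qquad 3m^{2}\tr h=\kappa\left(\tr J+2\,\partial\cdot v\right) .
\end{equation*}
Using (\ref{G}), equation (\ref{hEq}) then becomes
\begin{equation*}
\mathcal{E}_{\beta\gamma}=\kappa\left(-J_{\beta\gamma}+\partial_{\gamma}v_{\beta}+\rho\,\eta_{\beta\gamma}\right) ,\qquad\rho=\tfrac13\left(\tr J-\partial\cdot v\right) .
\end{equation*}
Insert this in (\ref{A2}), where $h$ may now be taken transverse and traceless. The terms containing $\partial_{\gamma}v_{\beta}$ give $\kappa\,\partial^{\mu}W_{\mu\nu}$. The others give $\kappa\,\partial^{\mu}s'_{\mu\nu}$ with
\begin{equation*}
s'=-6m^{2}\eta\tr h^{3}+18m^{2}\left(h^{3}+\sigma h\right)+\rho\,h\ ,
\end{equation*}
which is symmetric.

\medskip
\noindent\textbf{[Lemma 3]} \emph{Let $b^{\mu}$ be local in $h$, with $\partial_{\mu}b^{\mu}=0$ for every transverse traceless solution of $(\square+m^{2})h=0$. Then the coefficient of $c_{1}c_{2}c_{3}$ in $b^{\mu}$ vanishes on the waves (\ref{Waves}).}

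\medskip
Proof: The conservation law is polynomial in $h$, so it also holds for complex solutions. Act on each pair $(p_{j},n_{j})$ with its own one-parameter group of complex Lorentz transformations, with parameter $z$. The waves remain solutions, but their total momentum becomes $q(z)$, with $q(0)=0$. If $b^{\mu}(z)e^{iq\cdot x}$ is the coefficient in question, then $q_{\mu}(z)b^{\mu}(z)=0$. Differentiating at $z=0$ gives $q'_{\mu}(0)\,b^{\mu}(0)=0$.

Each $p_{j}'(0)$ can be any vector orthogonal to $p_{j}$. Since $p_{1}\cdot p_{2}=-m^{2}/2$, the momenta $p_{1}$ and $p_{2}$ are not parallel, and their orthogonal complements together span $\mathbb{C}^{4}$. So $q'(0)$ is arbitrary, and $b^{\mu}(0)=0$.

\medskip
\noindent\textbf{[Lemma 4]} \emph{Convert form indices to frame indices with $e$, and put $t_{a}=t_{ac}{}^{c}$. Equation (\ref{lambda}) implies}
\begin{equation}
t_{ab}{}^{c}=t_{a}\delta_{b}^{c}-t_{b}\delta_{a}^{c}-Q_{a}{}^{c}\lambda_{b}+Q_{b}{}^{c}\lambda_{a}\ ,\qquad t_{a}=\frac{\left((Q-\mathbf{1}\tr Q)\lambda\right)_{a}}{N-2}\ .  \tag{A3}\label{A3}
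\end{equation}
\emph{In particular, $\Sigma=0$ implies that the torsion vanishes. Given (\ref{A3}), equation (\ref{Key}) is $M\lambda=0$.}

\medskip
Proof: Vary $\Omega$ in $I$ and integrate by parts. Using $D_{\mu}(|e|e^{\mu}_{\ a})=|e|\,t_{a}$,
\begin{equation*}
2\Sigma^{\nu}_{\ ab}=D_{\mu}\left(|e|\left(e^{\mu}_{\ a}e^{\nu}_{\ b}-e^{\mu}_{\ b}e^{\nu}_{\ a}\right)\right)=|e|\,e^{\nu}_{\ c}\left(t_{a}\delta_{b}^{c}-t_{b}\delta_{a}^{c}-t_{ab}{}^{c}\right) .
\end{equation*}
Since $\phi^{\nu}_{\ a}=|e|\,e^{\nu}_{\ c}Q_{a}{}^{c}$, comparison with (\ref{lambda}) gives the first relation in (\ref{A3}). Contracting $b$ with $c$ gives the second. It follows that
\begin{align*}
Q_{a}{}^{c}\,t_{dc}{}^{a}&=t_{d}\tr Q-Q_{d}{}^{c}t_{c}-(Q^{2}\lambda)_{d}+\lambda_{d}\tr Q^{2}\\
&=\Big(\Big(\mathbf{1}\tr Q^{2}-Q^{2}-\frac{(Q-\mathbf{1}\tr Q)^{2}}{N-2}\Big)\lambda\Big)_{d}\ .
\end{align*}
Contracting (\ref{Key}) with $e^{\nu}_{\ d}$ and dividing by $m^{2}|e|$ now gives $M_{d}{}^{b}\lambda_{b}=0$, with $M$ as in (\ref{M}).

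\end{document}
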